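\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On the bijectivity criterion for families of exponential maps:\\ a correction and an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider square systems of generalized polynomial equations with one positive parameter per monomial. Unique solvability for all parameters and all admissible right-hand sides means that every map in a certain family of exponential maps is bijective. M\"uller, Hofbauer, and Regensburger stated a characterization of this property by two sign-vector conditions and a nondegeneracy condition. We show that their conditions are necessary but not sufficient: there is a counterexample with two variables and five monomials. The statement becomes true, in full generality, when one equality in the nondegeneracy condition is replaced by an inequality. We give a short proof of the corrected theorem, using only the inverse function theorem and Gordan's theorem of the alternative. The proof also shows that bijectivity of the family is determined by sign vectors alone. Finally, we discuss the consequences for robustness and for chemical reaction networks.
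\end{abstract}

\section{Introduction}

Let $W,\tilde W\in\R^{d\times n}$ have rank $d$, with columns $w^i$ and $\tilde w^i$, and let $C=\cone W$ be the cone spanned by the $w^i$. For parameters $c\in\R^n_{>0}$, we are interested in the solutions $\xi\in\R^d_{>0}$ of
\[
\sum_{i=1}^n c_i\,\xi_1^{\tilde w_{1i}}\cdots\xi_d^{\tilde w_{di}}\,w^i=y .
\]
In logarithmic coordinates, the left-hand side becomes the exponential map
\[
F_c(x)=\sum_{i=1}^n c_i\,\e^{\tilde w^i\cdot x}\,w^i
\]
from $\R^d$ to the interior $C^\circ$ of $C$. The problem is to decide, from the subspaces $S=\ker W$ and $\tilde S=\ker\tilde W$, whether $F_c$ is bijective for every $c$.

For $W=\tilde W$, the answer is yes, by Birch's theorem \cite[Section~4.2]{Fulton}. Injectivity for all $c$ was characterized in \cite{CGS,MR12}. Bijectivity was proved under additional sign conditions by M\"uller and Regensburger \cite{MR12}, via Brouwer degree, and by Craciun, M\"uller, Pantea, and Yu \cite{CMPY}, via differential topology.

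The general problem is the subject of M\"uller, Hofbauer, and Regensburger \cite{MHR}. Their main result, Theorem~14, asserts that $F_c$ is a diffeomorphism for all $c$ if and only if three conditions (i), (ii), (iii) hold; we recall them in Section~\ref{sec:bij}. Their argument combines Hadamard's global inversion theorem with a reduction of properness to rays and an analysis of $F_c$ along rays. The criterion has been implemented in \cite{AMR}, and a related problem with zero right-hand side is treated in \cite{DM}.

\emph{As stated, Theorem~14 of \cite{MHR} is false}, so no proof of it can be given. Its `if' part fails for
\[
F_c(x)=\big(c_1-c_2\e^{-x_1},\;\; c_3\e^{x_2}-c_4\e^{x_1}-c_5\e^{3x_1-x_2}\big)^\trans .
\]
Here (i), (ii), (iii) hold and $C=\R^2$, but the first component is bounded above. We are not aware of an earlier counterexample or correction.

In this work, we prove the `only if' part in a stronger form, and we prove the `if' part after replacing the level sets $\{i\mid z_i=\lambda\}$ in (iii) by the superlevel sets $\{i\mid z_i\ge\lambda\}$. The result is a necessary and sufficient criterion for arbitrary $W$ and $\tilde W$. Equivalently, (iii) may be replaced by the sign-vector condition (iv), which appears in \cite[Proposition~21]{MHR} as a sufficient condition for (iii).

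Apart from the known injectivity criterion, whose short proof we include, there are two steps. For necessity, we write down a point of $C^\circ$ that $F_c$ omits. For sufficiency, one linear estimate shows that the image of $F_c$ is closed in $C^\circ$; since it is also open, it equals $C^\circ$. No global inversion theorem, degree theory, or reduction to rays is needed.

The open-and-closed argument is classical, and limit directions of unbounded sequences are also used in \cite[Lemma~10]{MHR}. The use of superlevel sets is suggested by the description of the positive Bergman complex due to Ardila, Klivans, and Williams \cite{AKW}. Criteria for unique solvability in a similar spirit are known for nonlinear resistive networks \cite{SW}. We use no results from these two papers.

\subsection*{Organization of the work and main results}

Section~\ref{sec:fam} fixes the setting and treats injectivity. Section~\ref{sec:bij} contains the counterexample, Example~\ref{exa}, and the corrected criterion, Theorem~\ref{main}, which follows from Lemmas~\ref{inj}, \ref{omit}, and~\ref{escape}. Its subsections locate the error in \cite{MHR}, give cases in which the original statement is true, and discuss sign vectors. In Section~\ref{sec:rob}, we explain why the robustness results of \cite{MHR} are not affected. In Section~\ref{sec:crn}, we correct the deficiency zero theorem for generalized mass-action kinetics. Gordan's theorem is stated in Appendix~\ref{app}.

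\subsection*{Notation}

We write $[n]=\{1,\ldots,n\}$. Inequalities between vectors, the exponential $\e^z$, the product $u\circ z$, and the sign vector $\sign(z)\in\{-,0,+\}^n$ are understood componentwise, and $\sign(S)=\{\sign(s)\mid s\in S\}$. For $z\in\R^n$, the index sets on which $z$ is positive, zero, and negative are $z^+$, $z^0$, and $z^-$, and $\supp z=z^+\cup z^-$. For $I\subseteq[n]$, we denote by $z_I$ the corresponding subvector and by $W_I$ the matrix with columns $w^i$, $i\in I$.

\section{Families of exponential maps}\label{sec:fam}

For $c>0$, we write the map under consideration as
\[
F_c\colon\R^d\to C^\circ,\qquad F_c(x)=W\big(c\circ\e^{\tilde W^\trans x}\big).
\]
The matrices $W^\trans$ and $\tilde W^\trans$ are injective, with images $S^\perp$ and $\tilde S^\perp$. Moreover,
\begin{equation}\label{int}
C^\circ=\{Wp\mid p>0\}.
\end{equation}
Indeed, the surjective linear map $W$ is open, which gives `$\supseteq$'. If $y\in C^\circ$, then $y-\varepsilon\sum_i w^i\in C$ for small $\varepsilon>0$, which gives `$\subseteq$'.

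\subsection{Previous results on injectivity}

The following lemma is contained in \cite[Theorem~3.6]{MR12}; see \cite{CGS} for a version in terms of maximal minors.

\begin{lem}\label{inj}
The map $F_c$ is injective for all $c>0$ if and only if
\begin{itemize}
\item[\rm(i)] $\sign(S)\cap\sign(\tilde S^\perp)=\{0\}$.
\end{itemize}
In this case, every $F_c$ is a diffeomorphism onto an open subset of $C^\circ$.
\end{lem}

\begin{proof}
Assume (i). Let $x,h\in\R^d$ with $h\ne0$, and put $u=c\circ\e^{\tilde W^\trans x}$ and $z=\tilde W^\trans h\ne0$. Then
\[
F_c(x+h)-F_c(x)=W(u\circ\e^z-u)\qquad\text{and}\qquad DF_c(x)\,h=W(u\circ z).
\]
Both $u\circ\e^z-u$ and $u\circ z$ have the sign vector of $z$, so neither lies in $S=\ker W$. Hence $F_c$ and $DF_c(x)$ are injective, and the inverse function theorem gives the last claim.

Conversely, let $s\in S$ and $z=\tilde W^\trans h\ne0$ have the same sign vector. Then $s=c\circ\e^z-c$ for a suitable $c>0$, and $F_c(h)=F_c(0)$.
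\end{proof}

\section{Bijectivity}\label{sec:bij}

Two notions allow us to state all remaining conditions in the same form.

\begin{dfn}
A set $I\subseteq[n]$ is \emph{positively dependent} if $I=\supp a$ for some $a\in S$ with $a\ge0$. (This includes $I=\emptyset$.) A vector $z\in\R^n$ is \emph{facial} if there is a nonzero $v\in S^\perp$ with $v\ge0$ and $\supp v\subseteq\supp z$.
\end{dfn}

Geometrically, $z$ is facial if the columns $w^i$ with $z_i=0$ lie in a common proper face of $C$. By Gordan's theorem (Theorem~\ref{gordan}),
\begin{equation}\label{alt}
z\text{ is not facial}\quad\Longleftrightarrow\quad\text{some }r\in S\text{ is positive on }\supp z .
\end{equation}
We consider the following conditions.
\begin{itemize}
\item[(ii)] Every nonzero $z\in\tilde S^\perp$ with $z^+=\emptyset$ is facial.
\item[(iii)] If $z\in\tilde S^\perp$, $z^+\ne\emptyset$, and $\{i\mid z_i=\lambda\}$ is positively dependent for all $\lambda>0$, then $z$ is facial.
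\item[(iii$'$)] If $z\in\tilde S^\perp$, $z^+\ne\emptyset$, and $\{i\mid z_i\ge\lambda\}$ is positively dependent for all $\lambda>0$, then $z$ is facial.
\item[(iv)] If $z\in\tilde S^\perp$, $z^+\ne\emptyset$, and $z^+$ is positively dependent, then $z$ is facial.
\end{itemize}
Conditions (i), (ii), (iii) are those of \cite[Theorem~14]{MHR}. There, (ii) is written in terms of $\tilde\tau=\sign(-z)$, and (iii) is called nondegeneracy \cite[Definition~13]{MHR}. By \eqref{alt}, condition (iv) is that of \cite[Proposition~21]{MHR}. The set $z^+$ equals $\{i\mid z_i\ge\lambda\}$ for small $\lambda>0$, and unions of positively dependent sets are positively dependent. Hence
\begin{equation}\label{chain}
\text{(iv)}\;\Rightarrow\;\text{(iii$'$)}\;\Rightarrow\;\text{(iii)}.
\end{equation}

First, we show that (i), (ii), (iii) do not imply bijectivity.

\begin{exa}\label{exa}
Let
\[
W=\begin{pmatrix}1&-1&0&0&0\\0&0&1&-1&-1\end{pmatrix},\qquad
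\tilde W=\begin{pmatrix}0&-1&0&1&3\\0&0&1&0&-1\end{pmatrix}.
\]
Then $C=\R^2$ and
\[
F_c(x)=\begin{pmatrix}c_1-c_2\e^{-x_1}\\ c_3\e^{x_2}-c_4\e^{x_1}-c_5\e^{3x_1-x_2}\end{pmatrix}.
\]
The first component is less than $c_1$, so $F_c$ is not surjective for any $c>0$. To check the three conditions, note that
\[
S=\{a\mid a_1=a_2,\ a_3=a_4+a_5\}
\]
and that $\tilde S^\perp$ consists of the vectors $z=(0,\,-x_1,\,x_2,\,x_1,\,3x_1-x_2)^\trans$.

(i): The first component of $F_c$ determines $x_1$, and the second is strictly increasing in $x_2$. So all $F_c$ are injective, and Lemma~\ref{inj} applies.

(ii): If $z\le0$, then $z_2,z_4\le0$ give $x_1=0$, and $z_3,z_5\le0$ give $x_2=0$. So the condition is vacuous.

(iii): Suppose that $z^+\ne\emptyset$ and that all sets $\{i\mid z_i=\lambda\}$ with $\lambda>0$ are positively dependent. Since $z_1=0$, none of them contains the index $1$, and hence none contains $2$. Each nonempty one therefore contains $3$ and at least one of $4,5$. Thus all positive components of $z$ equal $z_3>0$, and $z_4=z_3$ or $z_5=z_3$. However, $z_3+z_5=3z_4$. So $z_5=2z_3$ in the first case, and $z_4=\frac23z_3$ in the second. Either way, there is a positive component different from $z_3$, a contradiction. So this condition is vacuous too.

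On the other hand, (iii$'$) fails for $z=(0,-2,3,2,3)^\trans$. The sets $\{3,5\}$ and $\{3,4,5\}$ are positively dependent, and no vector is facial, since $(1,1,2,1,1)^\trans\in S$.
\end{exa}

Our main result is the corrected criterion.

\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $F_c\colon\R^d\to C^\circ$ is a diffeomorphism for all $c>0$.
\item $F_c$ is injective for all $c>0$ and surjective for some $c>0$.
\item Conditions {\rm(i)}, {\rm(ii)}, and {\rm(iv)} hold.
\item Conditions {\rm(i)}, {\rm(ii)}, and {\rm(iii$'$)} hold.
\end{enumerate}
\end{thm}

By \eqref{chain}, this contains the `only if' part of \cite[Theorem~14]{MHR}. The proof rests on two lemmas. The first exhibits an omitted value.

\begin{lem}\label{omit}
Assume {\rm(i)}. Let $z\in\tilde S^\perp$ be nonzero and not facial, and let $z^+$ be positively dependent. Then, for every $c>0$, the point
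\[
y=\sum_{i\in z^0}c_i\,w^i
\]
lies in $C^\circ$, but not in the image of $F_c$.
\end{lem}

\begin{proof}
Write $y=Wq$, where $q$ agrees with $c$ on $z^0$ and vanishes elsewhere. For $r$ as in \eqref{alt} and small $\varepsilon>0$, we have $q+\varepsilon r>0$. Hence $y=W(q+\varepsilon r)\in C^\circ$.

Suppose that $y=W(c\circ\e^t)$ with $t\in\tilde S^\perp$. Choose $a\in S$ with $a\ge0$ and $\supp a=z^+$, and compare
\[
Ma+q-c\circ\e^t\in S\qquad\text{and}\qquad Mz-t\in\tilde S^\perp
\]
for large $M>0$. Both vectors are positive on $z^+$ and negative on $z^-$. For $i\in z^0$, their components $c_i(1-\e^{t_i})$ and $-t_i$ have the same sign. So they have the same nonzero sign vector, contradicting (i).
\end{proof}

The second lemma describes the directions in which solutions can escape to infinity.

\begin{lem}\label{escape}
Let $c>0$, $|x^k|\to\infty$, and $F_c(x^k)\to y\in C^\circ$. Then there is a nonzero $z\in\tilde S^\perp$ such that
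\begin{itemize}
\item[\rm(a)] $\{i\mid z_i\ge\lambda\}$ is positively dependent for all $\lambda>0$, and
\item[\rm(b)] $z$ is not facial.
\end{itemize}
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume $x^k/|x^k|\to x$. Put $z=\tilde W^\trans x\ne0$ and $u^k=c\circ\e^{\tilde W^\trans x^k}$. Then
\begin{equation}\label{growth}
Wu^k\to y\qquad\text{and}\qquad\frac{\ln u^k_i}{|x^k|}\to z_i\quad\text{for all }i.
\end{equation}

(a) Let $\lambda>0$ be such that $I=\{i\mid z_i\ge\lambda\}$ is nonempty, and put $m_k=\min_{i\in I}u^k_i$. By \eqref{growth}, $m_k\to\infty$ and $u^k_j/m_k\to0$ for $j\notin I$. Hence
\[
W_Iu^k_I=Wu^k-\sum_{j\notin I}u^k_j\,w^j=o(m_k).
\]
Fix a linear right inverse $G\colon\im W_I\to\R^I$ of $W_I$. The vector $u^k_I-GW_Iu^k_I$ lies in $\ker W_I$. Its components are at least $m_k-o(m_k)$, hence positive for large $k$. So $I$ is positively dependent.

(b) By (a) for small $\lambda$, there is $a\in S$ with $a\ge0$ and $\supp a=z^+$. Suppose that $v=W^\trans\eta\ge0$ is nonzero and $\supp v\subseteq\supp z$. From $v\cdot a=0$ we get $\supp v\subseteq z^-$, so $v\cdot u^k\to0$ by \eqref{growth}. But $y=Wp$ for some $p>0$, by \eqref{int}, and so
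\[
v\cdot u^k=\eta\cdot Wu^k\to\eta\cdot Wp=v\cdot p>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
($1\Rightarrow2$) is trivial, and ($3\Rightarrow4$) holds by \eqref{chain}.

($2\Rightarrow3$): Lemma~\ref{inj} gives (i). By Lemma~\ref{omit}, every nonzero $z\in\tilde S^\perp$ for which $z^+$ is positively dependent is facial. This is (ii) for $z^+=\emptyset$ and (iv) for $z^+\ne\emptyset$.

($4\Rightarrow1$): By Lemma~\ref{inj}, $F_c$ is a diffeomorphism onto an open set $U\subseteq C^\circ$. Let $F_c(x^k)\to y\in C^\circ$. The sequence $(x^k)$ is bounded, since otherwise Lemma~\ref{escape}, applied to a subsequence, yields a vector violating (ii) or (iii$'$). So it has an accumulation point $x$, and $y=F_c(x)\in U$. Thus $U$ is nonempty, open, and closed in the convex set $C^\circ$, and hence $U=C^\circ$.
\end{proof}

\subsection{Properness along rays}

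The error in \cite{MHR} lies in Lemma~11, which states that $F_c$ is proper provided that it has no limit in $C^\circ$ along any ray from the origin.

In Example~\ref{exa}, for every $x\ne0$ and $z=\tilde W^\trans x$, some set $\{i\mid z_i=\lambda\}$ with $\lambda>0$ is not positively dependent. The coefficient of $\e^{\lambda t}$ in $F_c(tx)$ is then nonzero, and $|F_c(tx)|\to\infty$ as $t\to\infty$. Still, $F_c$ is not proper. For every $x_1$, there is a unique $x_2$ at which the second component of $F_c$ vanishes, and along this curve $F_c(x)\to(c_1,0)^\trans$ as $x_1\to\infty$. On the curve, $x_2=\frac32x_1+O(1)$. The dominant terms, with indices $3$ and $5$, cancel to leading order, and their remainder cancels the smaller term with index $4$. Superlevel sets allow for such cancellation between different levels, whereas level sets do not.

In the proof of \cite[Lemma~11]{MHR}, a lower bound for $|F_c(tx')|$ as $t\to\infty$ is derived for each fixed direction $x'$ near $x$. It is then applied to a sequence of varying directions. This requires uniformity in $x'$, which fails in the example.

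\subsection{Special cases}

The original statement remains true in two cases. The second shows that Example~\ref{exa} has the least possible number of monomials.

\begin{pro}
Assume that $S$ contains no nonzero nonnegative vector or that $n\le4$. Then $F_c$ is a diffeomorphism for all $c>0$ if and only if {\rm(i)}, {\rm(ii)}, and {\rm(iii)} hold.
\end{pro}

\begin{proof}
By Theorem~\ref{main} and \eqref{chain}, it suffices to show that (i) and (iii) imply (iii$'$). Suppose that $z$ violates (iii$'$). Then $z^+=\supp a$ for a nonzero $a\in S$ with $a\ge0$, which settles the first case.

By (iii), $z$ takes at least two positive values. If $z^+=\{i,j\}$ with $z_i>z_j$, then $\{i\}$ and $\{i,j\}$ are positively dependent, so $w^i=w^j=0$, and $z$ violates (iii). Hence $|z^+|\ge3$. If $z^-=\emptyset$, then $\sign(z)=\sign(a)$. If $z^0=\emptyset$, then $\sign(z)=\sign(Ma-r)$ for $r$ as in \eqref{alt} and large $M$. Both contradict (i), and so $n\ge5$.
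\end{proof}

\subsection{Sign-vector conditions}

In view of \eqref{alt}, statement~3 of Theorem~\ref{main} refers only to the sign vectors of $S$ and $\tilde S^\perp$.

\begin{cor}
Whether $F_c$ is bijective for all $c>0$ depends only on $\sign(S)$ and $\sign(\tilde S^\perp)$, that is, on the oriented matroids of $W$ and $\tilde W$.
\end{cor}

The opposite conclusion is drawn in \cite[Example~20]{MHR}. There $C=\R^3$, and for $c=(1,\ldots,1)^\trans$ the map is
\[
F_c(x)=\big(\e^{x_3}+\e^{-x_3}-\e^{-x_1},\;\;\e^{x_1+x_2}-\e^{x_1-x_2}-\e^{\tilde wx_1},\;\;\e^{x_3}-\e^{-x_3}\big)^\trans
\]
with an exponent $\tilde w>0$. It is claimed to be bijective for $\tilde w\in(0,1)\cup(1,2)$. However, if the third component vanishes, then $x_3=0$, and the first is less than $2$. So the map is not surjective for any $\tilde w$.

\section{Robustness of bijectivity}\label{sec:rob}

For sign vectors, write $\tau\le\rho$ if $\rho$ agrees with $\tau$ wherever $\tau$ is nonzero. For a set $T$ of sign vectors, let $\overline T=\{\tau\mid\tau\le\rho\text{ for some }\rho\in T\}$. The study of perturbed exponents in \cite{MHR} rests on the following result, which we recover from Theorem~\ref{main}.

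\begin{cor}[\cite{CMPY}; Proposition~29 in \cite{MHR}]
If $\sign(S)\subseteq\overline{\sign(\tilde S)}$, then $F_c$ is a diffeomorphism for all $c>0$. In particular, this holds for $W=\tilde W$.
\end{cor}

\begin{proof}
No nonzero $z\in\tilde S^\perp$ satisfies $\sign(z)\le\sign(s)$ with $s\in S$. Otherwise $\sign(z)\le\sign(\tilde s)$ for some $\tilde s\in\tilde S$, and $z\cdot\tilde s>0$. This gives (i). If $z$ violated (ii) or (iv), then $\sign(z)\le\sign(Ma-r)$ for large $M$, with $a,r\in S$ as in the proof of Lemma~\ref{omit}. So (ii) and (iv) hold too.
\end{proof}

More generally, the robustness theorems in \cite[Section~4]{MHR} use the `if' part of Theorem~14 only in the proofs of Proposition~29 and Theorem~40. In those proofs, (iii) is obtained either from (iv) or from the absence of nonzero nonnegative vectors in $S$, which also implies (iv). Theorem~\ref{main} therefore justifies these steps.

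\section{Applications to Chemical Reaction Networks}\label{sec:crn}

Following \cite{MR14}, consider a digraph with $m$ vertices and $\ell$ components that is weakly reversible, that is, each component is strongly connected. Each vertex $i$ carries a stoichiometric complex $y(i)$ and a kinetic-order complex $\tilde y(i)$ in $\R^n$. Rate constants $k_{i\to j}>0$ on the edges define the generalized mass-action system
\[
\dot u=\sum_{i\to j}k_{i\to j}\,u^{\tilde y(i)}\big(y(j)-y(i)\big),\qquad u\in\R^n_{>0}.
\]
Let $S$ and $\tilde S$ be spanned by the differences $y(j)-y(i)$ and $\tilde y(j)-\tilde y(i)$ along edges, respectively. The deficiencies are $\delta=m-\ell-\dim S$ and $\tilde\delta=m-\ell-\dim\tilde S$, and the stoichiometric classes are the sets $(p+S)\cap\R^n_{>0}$ with $p>0$. A point $u>0$ is a complex-balanced equilibrium if, at each vertex, the total incoming and outgoing rates agree.

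We use the following facts from \cite{MR14}, recalled in \cite[Section~5]{MHR}. If $\tilde\delta=0$, then, for all rate constants, the complex-balanced equilibria form a set $c\circ\e^{\tilde S^\perp}$ with $c>0$. Moreover, every $c>0$ occurs for some rate constants.

\begin{cor}\label{crn}
A weakly reversible network with $\delta=\tilde\delta=0$ has exactly one complex-balanced equilibrium in each stoichiometric class, for all rate constants, if and only if {\rm(i)}, {\rm(ii)}, and {\rm(iv)} hold.
\end{cor}

\begin{proof}
Since $\dim S=\dim\tilde S$, we can write $S=\ker W$ and $\tilde S=\ker\tilde W$ with $W,\tilde W\in\R^{d\times n}$ of rank $d$. The points of $(c\circ\e^{\tilde S^\perp})\cap(p+S)$ correspond bijectively to the solutions of $F_c(x)=Wp$. Now apply \eqref{int} and Theorem~\ref{main}.
\end{proof}

Theorem~45 of \cite{MHR} has (iii) in place of (iv), and this does not suffice.

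\begin{exa}
Take the reactions
\[
0\rightleftarrows\mathsf X_1+\mathsf X_2,\qquad
0\rightleftarrows\mathsf X_3+\mathsf X_4,\qquad
0\rightleftarrows\mathsf X_3+\mathsf X_5 .
\]
Give the common vertex $0$ the kinetic-order complex $0$, and give the other three vertices the kinetic-order complexes $\mathsf X_1$, $\mathsf X_2+\mathsf X_4$, and $3\mathsf X_2+\mathsf X_3+\mathsf X_5$, in this order. Then $S$ and $\tilde S$ are the subspaces of Example~\ref{exa}. Hence $\delta=\tilde\delta=4-1-3=0$, and (i), (ii), (iii) hold. If all rate constants equal $1$, then $\dot u_1=\dot u_2=1-u_1$. So a class with $u_1-u_2\ge1$ contains no positive equilibrium.
\end{exa}

\appendix

\section{A theorem of the alternative}\label{app}

The equivalence \eqref{alt} is the case $J=\supp z$ of Gordan's theorem in the following form, which is a special case of \cite[Theorem~22.6]{Rock}.

\begin{thm}\label{gordan}
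For a subspace $S\subseteq\R^n$ and a set $J\subseteq[n]$, exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] There is $r\in S$ with $r_i>0$ for all $i\in J$.
\item[\rm(b)] There is a nonzero $v\in S^\perp$ with $v\ge0$ and $\supp v\subseteq J$.
\end{itemize}
\end{thm}

\end{document}
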